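\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fano threefolds of degree 64]{A short classification of canonical Gorenstein Fano threefolds of degree 64}
\author{Claude}
\date{Autonomous unpublished manuscript}

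\begin{abstract}
We give a short proof of the classification of Fano threefolds with canonical Gorenstein singularities and anticanonical degree $64$. Karzhemanov's list has to be completed by $\PP(4,2,1,1)$, and there are exactly six such threefolds.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Let $X$ be a complex Fano threefold.\footnote{In this paper the term \emph{Fano threefold} includes the condition that the singularities are canonical and Gorenstein.} Its degree $(-K_X)^3$ is an even integer, whose largest value was found by Prokhorov:

\begin{theorem}[see \cite{Prokhorov}]
\label{theorem:72}
The degree of $X$ is at most $72$, and only $\PP(3,1,1,1)$ and $\PP(6,4,1,1)$ attain this value.
\end{theorem}

Karzhemanov described the next three values:

\begin{theorem}[see \cite{Kar09}]
\label{theorem:66-70}
There are two Fano threefolds of degree $66$, $68$ or $70$:
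\begin{itemize}
\item $X_{70}$, of degree $70$, obtained by projecting $\PP(6,4,1,1)\subset\PP^{38}$ from a singular $\mathrm{cDV}$ point;
\item $X_{66}$, of degree $66$, the image of the scroll $\PP(\OO_{\PP^1}(5)\oplus\OO_{\PP^1}(2)\oplus\OO_{\PP^1})$ under its anticanonical map.
\end{itemize}
\end{theorem}

In \cite{Kar15} he went on to degree $64$, the degree of $\PP^3$. Our purpose is to give a simpler proof of that classification and to correct its statement. The most visible singular examples are cones:

\begin{example}
\label{example:cones}
Let $S\subset\PP^8$ be one of the anticanonically embedded surfaces $\PP^1\times\PP^1$, $\FF_1$, $\PP(2,1,1)$. The cone $X\subset\PP^9$ over $S$ is a toric Fano threefold with $\OO_X(-K_X)=\OO_X(2)$, so its degree is $64$. The third cone is $\PP(4,2,1,1)$.
\end{example}

Here is the result. All projections in it are linear, birational, and taken in the anticanonical embedding.

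\begin{theorem}
\label{theorem:main}
Every Fano threefold of degree $64$ is isomorphic to one of the following:
\begin{enumerate}
\item $\PP^3$;
\item the cone over $\PP^1\times\PP^1$ of Example~\ref{example:cones};
\item the cone over $\FF_1$ of Example~\ref{example:cones};
\item the projection of $\PP(3,1,1,1)\subset\PP^{38}$ from its tangent space at a smooth point;
\item the projection of $\PP(6,4,1,1)\subset\PP^{38}$ from its tangent space at a smooth point;
\item a projection of $X_{70}\subset\PP^{37}$ from a plane;
\item the projection of $X_{66}\subset\PP^{35}$ from a singular $\mathrm{cDV}$ point;
\item $\PP(4,2,1,1)$.
\end{enumerate}
All eight cases occur, and in cases $(2)$--$(8)$ the threefold has a point which is not $\mathrm{cDV}$. Case $(4)$ coincides with $(3)$, case $(7)$ coincides with $(5)$, and there are exactly six isomorphism classes in all.
\end{theorem}

\begin{remark}
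\label{remark:correction}
The list in \cite[Theorem 1.6]{Kar15} consists of $(1)$--$(7)$. That statement is not correct as it stands, because $\PP(4,2,1,1)$ belongs to none of these seven cases (Lemma~\ref{lemma:distinct}). The example is lost in \cite[Section 5]{Kar15}, where $\PP^1$-bundles over $\FF_2$ are excluded, although $\PP(\OO_{\FF_2}\oplus\OO_{\FF_2}(-K_{\FF_2}))$ is a crepant resolution of it. All the other assertions of \cite[Theorem 1.6]{Kar15} are contained in Theorem~\ref{theorem:main}, which also settles the isomorphism problem left open there.
\end{remark}

\begin{remark}
Four of the six threefolds, $\PP(4,2,1,1)$ among them, appear in the classification of degenerations of $\PP^3$ by Ascher, DeVleming and Liu \cite[Theorem 1.5]{ADL} and by H\"oring and Peternell \cite[Theorem 1.3]{HP}. Jiang, Zhang and Zou \cite{JZZ} have removed the Gorenstein assumption from Theorem~\ref{theorem:72}. None of these papers classifies all Fano threefolds of degree $64$, and we know of no treatment of this problem other than \cite{Kar15}.
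\end{remark}

The proof in \cite{Kar15} rests on Theorems~\ref{theorem:72} and~\ref{theorem:66-70}, on the classifications of smooth, hyperelliptic and trigonal Fano threefolds, on Namikawa's smoothing theorem, and on a case-by-case study of extremal contractions and of rank $2$ bundles. We use none of these. Apart from general facts of Mori theory and of the theory of curves and surfaces, we quote only the freeness of $|-K_X|$. Theorems~\ref{theorem:72} and~\ref{theorem:66-70} are reproved along the way.

We view $V=H^0(X,-K_X)$ as a space of trivector fields, of dimension at least $35$. Vanishing to order $4$ along a minimal rational curve imposes at most $30$ conditions on $V$. This yields a rational fibration on $X$ unless $X=\PP^3$ (Sections~\ref{section:curves} and~\ref{section:no-fibration}), and one can arrange that its fibres are conics (Section~\ref{section:curve}). Elements of $V$ then become vector fields $(az^2+bz+c)\partial_z$ along the fibres, with regular discriminant $b^2-4ac$. A second count of $30$ conditions places $V$ inside one of five explicit spaces of polynomials (Section~\ref{section:surface}). The codimension is at most $4$, so $V$ is easy to identify (Section~\ref{section:end}).

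The plan of finding a fibration and then recognizing $X$ as a projection of a standard model is that of \cite{Prokhorov}, \cite{Kar09}, \cite{Kar15}. Other borrowed ideas are credited where they are used.

\section{Notation and conventions}
\label{section:notation}

Our terminology for pairs and their singularities follows \cite{KM}. We also use the following conventions.

\begin{itemize}
\item A Weil divisor $M$ \emph{moves} if $h^0(M)\geqslant2$. Its Iitaka dimension is $\kappa(M)$.

\smallskip

\item For a prime divisor $E$ on some birational model of a variety $W$, we write $v_E$ for the valuation, and $a(E,W)$ or $a(E,W,\Delta)$ for the discrepancy.

\smallskip

\item A section of $-K_W$ on a normal threefold $W$ is a rational trivector field without poles on $W$. Thus the anticanonical sections of all birational models lie in one vector space. A rational trivector field $\theta$ has an order $\ord_E\theta$ along $E$, computed on any model containing $E$. If $W$ is Gorenstein, then
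\begin{equation}
\label{equation:order}
\ord_E\theta=v_E(\dv_W\theta)-a(E,W).
\end{equation}

\item If $V$ is a space of sections of a line bundle, then $V(-p)$ and $V(-2p)$ are the subspaces of sections vanishing at the point $p$ to order at least $1$ and $2$. They define the projections from $p$ and from the tangent space at $p$.
\end{itemize}

\section{Preliminaries}
\label{section:preliminaries}

From now on $X$ is a Fano threefold of degree \emph{at least} $64$, and $V:=H^0(X,-K_X)$. Riemann--Roch and vanishing give
\begin{equation}
\label{equation:RR}
\dim V=\tfrac12(-K_X)^3+3\geqslant35.
\end{equation}

\begin{theorem}[see {\cite[Theorem 1.1]{JR}}]
\label{theorem:free}
The anticanonical system of a Fano threefold of degree greater than $22$ has no base points.
\end{theorem}

\begin{lemma}
\label{lemma:general}
Let $\theta\in V$ be general. Then $T:=\dv_X\theta$ is a prime divisor which is not uniruled, and $\ord_E\theta\leqslant0$ for every divisor $E\ne T$ on or over $X$.
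\end{lemma}

\begin{proof}
On a resolution $\widetilde X$ we have $\dv\theta=\widetilde T-\Delta$, where $\Delta\geqslant0$ is the discrepancy divisor. By Bertini's theorem $\widetilde T$ is smooth and connected. So the pair $(\widetilde X,\widetilde T)$ is canonical, and $K_{\widetilde T}\sim\Delta|_{\widetilde T}$ is effective.
\end{proof}

The next statement collects \cite[Section 6.3]{KM}, the main theorem of \cite{Zhang}, and the fact that a $\QQ$-factorial klt weak Fano variety is a Mori dream space \cite[Corollary 1.3.2]{BCHM}.

\begin{proposition}
\label{proposition:Y}
There is a projective crepant birational morphism $Y\to X$ such that $Y$ is $\QQ$-factorial and terminal, with isolated hypersurface singularities. The threefold $Y$ is rationally connected and its class group is finitely generated. For every effective divisor $M$ on $Y$ there are a normal projective threefold $W$, isomorphic to $Y$ in codimension $1$, and a morphism $\pi\colon W\to Z$ with connected fibres onto a normal projective variety of dimension $\kappa(M)$.
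\end{proposition}

We fix $Y$ and put $L:=-K_Y$. Note that $V=H^0(Y,L)=H^0(W,-K_W)$, and that $Z$ is rational if $\dim Z\leqslant2$.

\begin{theorem}[Koll\'ar--Shokurov, see {\cite[Theorem 17.4]{FA}}]
\label{theorem:connected}
Let $(W,\Delta)$ be a projective pair with $\Delta\geqslant0$ and $-(K_W+\Delta)$ nef and big. On any log resolution, the union of the divisors $E$ with $a(E,W,\Delta)\leqslant-1$ is connected.
\end{theorem}

\begin{remark}
\label{remark:surfaces}
A section of $-mK_S$, $m>0$, on a normal surface $S$ remains regular on the minimal resolution. Indeed, its divisor there has non-positive degree on all exceptional curves, so it is effective by the negativity lemma \cite[Lemma 3.39]{KM}. Regularity is also preserved by contracting curves.
\end{remark}

The following lemma lets us both construct and recognize Fano threefolds from spaces of trivector fields.

\begin{lemma}
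\label{lemma:recognition}
Let $W$ be a projective threefold with canonical Gorenstein singularities such that $|-K_W|$ is free and defines a birational morphism. Then the image $\overline W$ is an anticanonically embedded Fano threefold with the same anticanonical sections as $W$. If a birational map identifies $V$ with $H^0(W,-K_W)$, then $X\simeq\overline W$.
\end{lemma}

\begin{proof}
The morphism from $W$ to the normalization $W'$ of $\overline W$ is crepant, so $W'$ is a Fano threefold. Two general members of $|-K_{W'}|$ meet in a smooth curve with birational canonical map. By Noether's theorem, the canonical ring of this curve is generated in degree $1$. The same follows for the anticanonical ring of $W'$, because $H^1$ and $H^2$ of all multiples of $K_{W'}$ vanish. Hence $W'=\overline W$. In the last assertion, the morphism $X\to\overline W$ given by $V$ is finite and birational.
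\end{proof}

Let us write down all the singular threefolds of Theorems~\ref{theorem:72}, \ref{theorem:66-70} and~\ref{theorem:main}. Their degrees are read off from the equality in \eqref{equation:RR}.

\begin{example}
\label{example:Vn}
For $n\geqslant1$ give the variables $t,y$ the weights $1,n$, and let $\Lambda_m\subset\CC[t,y]$ be the space of polynomials of weight at most $m(n+2)$. For $n=0$ let $\Lambda_m$ consist of the polynomials of degree at most $2m$ in each variable. Then
\[
\Lambda_m\cdot(\partial_t\wedge\partial_y)^m=H^0(S,-mK_S),
\]
where $S=\PP^2$ for $n=1$ and $S=\FF_n$ otherwise. For $0\leqslant n\leqslant4$ put
\[
V_n:=(\CC z^2\oplus\Lambda_1z\oplus\Lambda_2)\cdot\partial_t\wedge\partial_y\wedge\partial_z .
\]
We usually omit the last factor. The monomials $t^iy^jz^k$ of $V_n$ correspond to the lattice points of a lattice polytope. It is cut out of the positive octant by $i+2k\leqslant4$ and $j+2k\leqslant4$ if $n=0$, and by $i+nj+(n+2)k\leqslant2n+4$ if $n\geqslant1$, with the extra inequality $2j+3k\leqslant6$ if $n=3$. All facets are at lattice distance $1$ from $(1,1,1)$. So $V_n=H^0(P_n,-K_{P_n})$ for a toric Fano threefold $P_n$:
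\[
\begin{array}{c|ccccc}
n&0&1&2&3&4\\ \hline
\dim\Lambda_1&9&10&9&9&10\\
\dim V_n&35&39&35&36&39\\
P_n&\text{the cone }(2)&\PP(3,1,1,1)&\PP(4,2,1,1)&X_{66}&\PP(6,4,1,1)
\end{array}
\]
To identify $P_3$, note that the anticanonical sections of the scroll in Theorem~\ref{theorem:66-70} are the cubics in $y,z$ in which the coefficient of $y^jz^k$ has degree at most $5(3-j-k)+2j-5=10-3j-5k$ in $t$ (compare the description of $X_{66}$ in \cite{BKR}). We call the fixed point of $P_n$ corresponding to the monomial $z^2$ the \emph{vertex}.
\end{example}

\begin{example}
\label{example:tangent}
Let $n=1$ or $4$. Translations in $t,y,z$ and linear changes of the homogeneous coordinates of weight $1$ move any smooth point of $P_n$ to the origin $o$. The space $V_n(-2o)$ is given by the additional inequality $i+j+k\geqslant2$. The resulting polytope is again a lattice polytope with all facets at distance $1$ from $(1,1,1)$, and the monomials $t^2,t^3,t^2y,t^2z$ define a birational map. So $(4)$ and $(5)$ are toric Fano threefolds of degree $64$. For $n=1$ the polytope is a pyramid of height $2$ whose middle section $\{i,j\geqslant0,\ 1\leqslant i+j\leqslant3\}$ is the anticanonical polygon of $\FF_1$. Hence $(4)$ coincides with $(3)$. We denote the threefold $(5)$ by $X_{64}$.
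\end{example}

\begin{example}
\label{example:66}
The threefold $P_3=X_{66}$ is smooth at the fixed points corresponding to $1$ and $t^{10}$. At those corresponding to $y^3$ and $ty^3$ it is isomorphic to $\CC\times(\CC^2/{\pm1})$. So its singular locus consists of the vertex and the line through the last two points. The vertex is not $\mathrm{cDV}$ (see the proof of Lemma~\ref{lemma:non-cDV}). The group $\mathrm{GL}_2$, acting on the base of the scroll, is transitive on the line. Thus $(7)$ is obtained by deleting the monomial $y^3$ from $V_3$. The substitution $y'=ty$, $z'=tz$ gives
\[
t^iy^jz^k\,\partial_t\wedge\partial_y\wedge\partial_z=t^{i+2-j-k}(y')^j(z')^k\,\partial_t\wedge\partial_{y'}\wedge\partial_{z'},
\]
and it carries the remaining $35$ monomials to those of $V_4(-2o)$. Hence $(7)$ coincides with $(5)$.
\end{example}

\begin{example}
\label{example:70}
Let $z,y,x_0,x_1$ be homogeneous coordinates on $P_4=\PP(6,4,1,1)$, so that $t=x_1/x_0$. Then
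\[
V_4=\langle z^2,y^3\rangle\oplus yz\langle x_0^2,x_0x_1,x_1^2\rangle\oplus U,
\]
where $U$ is spanned by the $34$ monomials of degree at least $4$ in $x_0,x_1$. The singular locus is the line $\ell=\{x_0=x_1=0\}$. Its $\mathrm{cDV}$ points are those with $yz\ne0$, and the torus permutes them transitively. Let $p\in\ell$ be the point $z^2+y^3=0$. Near $p$ we have $P_4\simeq\CC\times(\CC^2/{\pm1})$, with coordinates $u=(z^2+y^3)/y^3$ and $\pm(x_0,x_1)$.

Let $W_{70}$ be the blowup of $p$. It is singular only along the proper transform of $\ell$, and its singularities are of the same types as those of $P_4$. The exceptional divisor $Q$ has discrepancy $1$. It is a quadric cone, and it meets the proper transform of $\ell$ at its singular point. The anticanonical sections of $W_{70}$ form the space
\[
V_{70}:=V_4(-p)=\langle z^2+y^3\rangle\oplus yz\langle x_0^2,x_0x_1,x_1^2\rangle\oplus U.
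\]
They have no common zeros on $W_{70}$ and map it onto $X_{70}$. On $Q$ the elements of $U$ vanish, while the first two summands cut out the plane sections.

Now put $V'_{64}:=\langle z^2+y^3\rangle\oplus U$. Its base ideal on $P_4$ is $(u)+(x_0,x_1)^4$, supported at $p$. So its base scheme on $W_{70}$ is the smooth conic cut out on $Q$ by $u=0$, which lies in the smooth locus. On the blowup of this conic, $V'_{64}$ is the full space of anticanonical sections and has no base points. It contains $1,t,y,z$. By Lemma~\ref{lemma:recognition}, it defines a Fano threefold $X'_{64}$ of degree $64$, the projection of $X_{70}$ from the plane of the conic. So case $(6)$ occurs.
\end{example}

\section{Some auxiliary results about rational curves}
\label{section:curves}

The first lemma is well known (cf.\ \cite[Remark 4.1]{JLR} and \cite[IV.2.9]{Kollar}).

\begin{lemma}
\label{lemma:curve}
For some $d\in\{2,3,4\}$ there is an immersion $g$ of $\PP^1$ into the smooth locus of $Y$ with normal bundle $N\simeq\OO(1)^{\oplus(d-2)}\oplus\OO^{\oplus(4-d)}$. Its image $C$ satisfies $L\cdot C=d$.
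\end{lemma}

\begin{proof}
Among the components of $\operatorname{Hom}(\PP^1,Y)$ which consist of non-constant maps and dominate $Y$, take one, $\mathcal M$, of least degree with respect to an ample divisor. Let $g\in\mathcal M$ be general. As $Y$ has hypersurface singularities, $\dim\mathcal M\geqslant L\cdot C+3$ by \cite[II.1.3]{Kollar}. On a resolution with discrepancy divisor $\Delta$, the lift $\widetilde C$ is a free curve, whence $\dim\mathcal M\leqslant L\cdot C-\Delta\cdot\widetilde C+3$. So $\Delta\cdot\widetilde C=0$. Since $Y$ is terminal, $C$ avoids the singular points.

Thus $g^*T_Y$ is nef and contains $T_{\PP^1}=\OO(2)$. By generic smoothness, the deformations of $g$ fixing $g(0)$ and $g(\infty)$ form a family of dimension $h^0(g^*T_Y(-2))$. If this number were at least $2$, bend-and-break would give a rational curve of smaller degree through a very general point. Hence it equals $1$, and $g^*T_Y=T_{\PP^1}\oplus N$ with $N$ as stated.
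\end{proof}

The deformations of $C$ with these properties are parametrized by a smooth irreducible variety $\HH$ of dimension $d$. The universal $\PP^1$-bundle $\mathcal U\to\HH$ has a smooth evaluation morphism $e\colon\mathcal U\to Y$. Effective divisors have non-negative degree on $C$, and big divisors have positive degree.

Part (i) of the next lemma is a standard type of estimate in boundedness proofs for Fano varieties (cf.\ \cite{Nadel}).

\begin{lemma}
\label{lemma:thirty}
{\rm(i)} If $D$ is an effective divisor on $Y$ and $x\in C'\in\HH$, then
\[
\mult_{C'}D\geqslant\mult_xD-D\cdot C.
\]

{\rm(ii)} The elements of $V$ of multiplicity at least $4$ along $C$ form a space of dimension at least $5$.
\end{lemma}

\begin{proof}
If $D$ has multiplicity exactly $k$ along $C'$, the leading term of its equation is a non-zero section of $\OO(D\cdot C)\otimes\Sym^kN^*$. This section vanishes to order at least $\mult_xD-k$ at a point over $x$. All summands of the bundle have degree at most $D\cdot C$, which proves (i).

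Taking leading terms also shows that the space in (ii) has codimension at most $\sum_{k=0}^3h^0(\OO(d)\otimes\Sym^kN^*)$. For $d=2,3,4$ this sum is
\[
3+6+9+12,\qquad4+7+9+10,\qquad5+8+9+8,
\]
which is $30$ in each case.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}: the case without fibrations}
\label{section:no-fibration}

\begin{proposition}
\label{proposition:P3}
If every divisor on $Y$ which moves is big, then $X\simeq\PP^3$.
\end{proposition}

\begin{proof}
By assumption, every divisor which moves has positive degree on $C$. Take $C\in\HH$ and $x\in C$ very general. Since the class group is countable, $x$ is not a base point of any non-empty complete linear system. In particular, every prime divisor through $x$ moves, so
\begin{equation}
\label{equation:positive}
\Sigma\cdot C\geqslant1\quad\text{for every prime divisor }\Sigma\ni x.
\end{equation}

\smallskip
\emph{Case $d=2$.} Here $e$ is \'etale. If $e$ is birational, it is an open immersion. Then a non-constant rational function on $\HH$ gives one on $Y$, whose divisor of zeros moves and misses a general curve of $\HH$. This is impossible.

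So a second curve of $\HH$ passes through $x$. The corresponding component of $e^{-1}(C)$ dominates $C$ and is not a fibre of $\mathcal U\to\HH$. It gives a one-parameter family of curves meeting $C$, which sweep out a surface $\Sigma\supset C$. By Lemma~\ref{lemma:thirty}(i), a section of multiplicity at least $4$ along $C$ has multiplicity at least $2$ along each of these curves. Hence $h^0(L-2\Sigma)\geqslant5$. But $(L-2\Sigma)\cdot C\leqslant0$ by \eqref{equation:positive}, a contradiction.

\smallskip
\emph{Case $d=3$.} Any component of $e^{-1}(C)$ is a surface dominating $C$. Its image in $\HH$ is a two-parameter family of curves meeting $C$. By Lemma~\ref{lemma:thirty}, some non-zero element of $V$ vanishes on all of them. So they sweep out only a surface $\Sigma\supset C$, and infinitely many of them pass through a general point of $\Sigma$.

We have $(L-j\Sigma)\cdot C\leqslant3-j$ by \eqref{equation:positive}. Therefore a section of $L-j\Sigma$ vanishes on $\Sigma$ as soon as its restriction to $\Sigma$ vanishes to order $4-j$ at that point. Also $h^0(L-4\Sigma)=0$. Summing over $j=0,\dots,3$ gives $\dim V\leqslant10+6+3+1$, a contradiction.

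\smallskip
\emph{Case $d=4$} (compare the characterization of $\PP^n$ in \cite{LZ}). The curves of $\HH$ through $x$ cover a dense subset of $Y$. So no member of $|L|$ has multiplicity greater than $4$ at $x$, and $V$ embeds into the $35$-dimensional space of $4$-jets at $x$. This embedding is bijective, and $X$ has degree $64$.

Let $V'\subset V$ consist of the sections of multiplicity at least $4$ at $x$. Leading terms identify $V'$ with the space of quartic forms on $T_xY$. On a curve of $\HH$ through $x$, all elements of $V'$ are multiples of one section of $\OO_{\PP^1}(4)$. The factors are the values of the leading forms on the tangent vector. Hence the rational map given by $V'$ takes values in the quartic Veronese surface. This means that
\[
L\sim G+4M,\qquad V'=\gamma\cdot\Sym^4\langle h_1,h_2,h_3\rangle,
\]
where $G=\dv\gamma$ is effective and $h_1,h_2,h_3\in H^0(M)$ are independent.

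As $M\cdot C\geqslant1$, we get $G\cdot C=0$, and $\gamma(x)\ne0$ by \eqref{equation:positive}. Thus every non-zero element of $\langle h_1,h_2,h_3\rangle$ has multiplicity exactly $1$ at $x$. Choose $h_0\in H^0(M)$ with $h_0(x)\ne0$. The functions $h_i/h_0$ are local coordinates at $x$. So $\gamma\cdot\Sym^4\langle h_0,\dots,h_3\rangle$ has dimension $35$ and equals $V$. The finite morphism $X\to\PP^{34}$ therefore maps $X$ onto the quartic Veronese embedding of $\PP^3$. Both have degree $64$, so it is birational, and hence an isomorphism.
\end{proof}

\section{Continuation of the proof of Theorem~\ref{theorem:main}: the case of a fibration over a curve}
\label{section:curve}

\begin{proposition}
\label{proposition:kappa}
If $X\not\simeq\PP^3$, then $Y$ carries an effective divisor $M$ with $\kappa(M)=2$.
\end{proposition}

\begin{proof}
Suppose not. Then Propositions~\ref{proposition:P3} and~\ref{proposition:Y} give a fibration $\pi\colon W\to\PP^1$. Let $t$ be a coordinate on $\PP^1$ and $\Bbbk:=\CC(t)$. Contraction with $dt$ turns the elements of $V$ into bivector fields on the generic fibre.

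Call a smooth projective surface $F$ over $\Bbbk$ a \emph{model} if it is birational to the generic fibre and all these bivector fields are regular on $F$. Models exist by Remark~\ref{remark:surfaces}. Contracting $(-1)$-curves on a model, or blowing up a base point of $V$, produces a model again.

By Lemma~\ref{lemma:general}, the divisor on $F$ of a general $\theta\in V$ is just the generic fibre $T_F\neq0$ of $T$. So $V$ has finitely many base points on $F$. The curve $T_F$ is smooth, since blowing up a singular point would give a divisor $E\neq T$ with $\ord_E\theta>0$.

\begin{lemma}
\label{lemma:no-conic}
No model is a conic bundle.
\end{lemma}

\begin{proof}
Otherwise there are a resolution $\mu\colon\widetilde Y\to Y$ and a morphism from $\widetilde Y$ onto a surface, such that $\theta$ has no poles dominating this surface. Since $Y$ is terminal and $|L|$ is free, $\theta$ has a pole along every $\mu$-exceptional divisor. So a general fibre $\Gamma$ misses all these divisors. Pull back a very ample divisor from the surface and let $M$ be its image on $Y$. Then $\kappa(M)\geqslant2$, and $M$ is not big because $\mu^*M\cdot\Gamma=0$. This contradicts our assumption.
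\end{proof}

The minimal model program over $\Bbbk$ now gives a model which is a del Pezzo surface of Picard number $1$. To exclude it we use the splitting of $\pi_*\OO_W(-K_W)$ into line bundles. It provides $\theta_1,\dots,\theta_m\in V$, independent over $\Bbbk$, and integers $d_1\geqslant\dots\geqslant d_m\geqslant0$, such that the $t^j\theta_i$ with $0\leqslant j\leqslant d_i$ form a basis of $V$. Thus, for every model $F$,
\begin{equation}
\label{equation:splitting}
\sum_{i=1}^m(d_i+1)\geqslant35,\qquad m\leqslant h^0(F,-K_F).
\end{equation}
Let $D_i\in|-K_F|$ be the divisor of $\theta_i$. The next lemma applies connectedness to two fibres, a device used for volume bounds by Jiang \cite{Jiang}.

\begin{lemma}
\label{lemma:two-fibres}
Let the model $F$ be a del Pezzo surface. Let $D=D_1+\dots+D_r$ for some $r\leqslant m$, and let $c$ be a rational number with $2/(d_1+\dots+d_r)<c<1/r$. Then the pair $(F,cD+(1-rc)T_F)$ is not log canonical. If $(F,cD)$ is klt, then $V$ has a $\Bbbk$-rational base point on $F$.
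\end{lemma}

\begin{proof}
Put $c_0:=2/(d_1+\dots+d_r)$ and
\[
B:=\tfrac12\sum_{i=1}^r\big(\dv_Y\theta_i+\dv_Y(t^{d_i}\theta_i)\big).
\]
The divisor $c_0B$ contains the fibres over $0$ and $\infty$ with coefficients at least $1$, and $-(K_Y+c_0B)\sim_{\QQ}(1-rc_0)L$ is nef and big. Apply Theorem~\ref{theorem:connected} on a log resolution which maps to $\PP^1$. It gives a divisor $E$ dominating $\PP^1$ with $a(E,Y,c_0B)\leqslant-1$. Since $c>c_0$ and $v_E(t)=0$, formula \eqref{equation:order} yields
\[
-1>a\big(E,Y,cB+(1-rc)\dv_Y\theta\big)=-c\sum_{i=1}^r\ord_E\theta_i-(1-rc)\ord_E\theta.
\]
The right-hand side is the discrepancy of $E$ for the pair on $F$. This proves the first assertion.

For $c'$ slightly smaller than $1-rc$, the pair $(F,cD+c'T_F)$ is still not klt. If $(F,cD)$ is klt, then by Bertini's theorem the non-klt locus consists of base points of $V$. By Theorem~\ref{theorem:connected} over $\overline\Bbbk$, this locus is a single geometric point, which is therefore $\Bbbk$-rational.
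\end{proof}

\begin{lemma}
\label{lemma:plane}
No model becomes $\PP^2$ or $\PP^1\times\PP^1$ over $\overline\Bbbk$.
\end{lemma}

\begin{proof}
Let $F$ be such a model and $h:=h^0(F,-K_F)\in\{9,10\}$. For every basis $s_1,\dots,s_h$ of anticanonical sections over $\overline\Bbbk$, the pair $(F,\frac1h\sum\dv s_i)$ is log canonical. This is a case of \cite[Corollary 7.1]{RTZ}, and it follows from a torus degeneration as in \cite{BJ}. Indeed, suppose that a divisor $E$ violates it. Order the $s_i$ by decreasing $v_E$, and let $\mathfrak a_i$ be the base ideal of $\langle s_1,\dots,s_i\rangle$. Then $(F,(\mathfrak a_1\cdots\mathfrak a_h)^{1/h})$ is not log canonical. Complete flags with this property form a closed torus-invariant set, so one of them is spanned by monomials. For that flag, $\mathfrak a_1\cdots\mathfrak a_h$ contains the product of all the monomials. Its divisor is $h$ times the toric boundary, which is a contradiction.

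Hence $(F,\frac1{11}(D_1+\dots+D_m))$ is klt. Since $d_1+\dots+d_m\geqslant25$ by \eqref{equation:splitting}, Lemma~\ref{lemma:two-fibres} gives a $\Bbbk$-rational base point. If $F$ is a form of $\PP^2$, the blowup of this point contradicts Lemma~\ref{lemma:no-conic}. If $F$ is a form of $\PP^1\times\PP^1$, blow up the point and contract the two rulings through it. The result is a model which is a form of $\PP^2$, and this has just been excluded.
\end{proof}

So let the model $F$ be a del Pezzo surface of Picard number $1$ which contains a $(-1)$-curve over $\overline\Bbbk$. Then $-K_F$ generates $\operatorname{Pic}F$. Thus $D:=D_1$ is integral over $\Bbbk$, and so geometrically reduced. Moreover $K_F^2\leqslant6$, because on $\FF_1$ and on the surface of degree $7$ some $(-1)$-curve would be Galois invariant.

\begin{lemma}
\label{lemma:reduced}
Let $D$ be a reduced and $D'$ a smooth anticanonical curve on a smooth projective rational surface $F$ over $\overline\Bbbk$. Then $(F,\frac12D)$ is klt and $(F,\frac12D+\frac12D')$ is log canonical.
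\end{lemma}

\begin{proof}
Both curves are connected and $\chi(\OO_D)=0$. Let $p\in D$ be a point of multiplicity $\nu$, with $b$ branches and delta invariant $\delta$. Normalizing $D$ at $p$ leaves at most $b$ connected components, so $\binom\nu2\leqslant\delta\leqslant b\leqslant\nu$. Thus the singularities of $D$ are double points and ordinary triple points. This gives the first claim.

For the second claim we may assume that $D\ne D'$. Then the curves have no common component, and we argue by induction on $D\cdot D'$. There is nothing to prove at points where $D+D'$ has multiplicity at most $2$. At a triple point of $D$, blow up. The exceptional curve gets a coefficient at most $1$, and the rest of the boundary restricts to it with coefficients at most $1$, so inversion of adjunction applies. At a double point of $D$ lying on $D'$, blow up as well. The crepant pull-backs of $D$ and $D'$ are again a reduced and a smooth anticanonical curve, and their intersection number is smaller.
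\end{proof}

By \eqref{equation:splitting} we have $m\leqslant K_F^2+1\leqslant7$, so $d_1\geqslant4$. Lemma~\ref{lemma:two-fibres}, with $r=1$ and $c$ slightly larger than $\frac12$, shows that $V$ has a base point on $F$. The anticanonical system of a del Pezzo surface of degree $6$ is free, so in fact $m\leqslant6$ and $d_1\geqslant5$. Now Lemma~\ref{lemma:two-fibres} with $r=1$ and $c=\frac12$ contradicts Lemma~\ref{lemma:reduced}. This proves Proposition~\ref{proposition:kappa}.
\end{proof}

\section{Continuation of the proof of Theorem~\ref{theorem:main}: the case of a fibration over a surface}
\label{section:surface}

Assume that $X\not\simeq\PP^3$. Propositions~\ref{proposition:kappa} and~\ref{proposition:Y} give a fibration $\pi\colon W\to S$ onto a normal rational surface. As $-K_W$ is big, the generic fibre is a smooth conic over $\KK:=\CC(S)$. Its vector fields form a three-dimensional Lie algebra $\mathfrak g$ over $\KK$, with the non-degenerate quadratic form $q(\xi):=\frac12\tr\big((\ad\xi)^2\big)$. In terms of a coordinate $z$ on the conic, which exists after a field extension,
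\[
q\big((az^2+bz+c)\partial_z\big)=b^2-4ac.
\]
A rational $2$-form $\omega\neq0$ on $S$ embeds $V$ into $\mathfrak g$ by contraction, $\theta\mapsto\theta(\pi^*\omega)$.

\begin{lemma}
\label{lemma:discriminant}
For every $\theta\in V$, the rational section $q(\theta(\pi^*\omega))\,\omega^{-2}$ of $-2K_S$ is regular.
\end{lemma}

\begin{proof}
The section does not depend on $\omega$. So we may work on a smooth affine open subset $S^\circ$ on which $\omega$ generates $K_S$. The vector field $\xi=\theta(\pi^*\omega)$ is regular on $\pi^{-1}(S^\circ)$, since $W$ is normal. Because $\pi$ is proper, the vertical vector fields on $\pi^{-1}(S^\circ)$ form a finitely generated $\OO(S^\circ)$-module. This module spans $\mathfrak g$ and is preserved by $\ad\xi$. So $q(\xi)$ is integral over $\OO(S^\circ)$, hence regular.
\end{proof}

By Remark~\ref{remark:surfaces}, these sections remain regular on a minimal rational surface, that is, on $\PP^2$ or on $\FF_n$ with $n\ne1$. Put $n=1$ in the first case. Take the coordinates $t,y$ of Example~\ref{example:Vn} and $\omega=dt\wedge dy$. Then
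\begin{equation}
\label{equation:q}
V\subset\mathfrak g,\qquad q(V)\subset\Lambda_2 .
\end{equation}

Let $\theta\in V$ be general. Its zero scheme on the conic is the generic point of $T$, and its derivatives at the two conjugate zeros are $\pm\sqrt{q(\theta)}$. So $T$ is birational to the double cover $w^2=q(\theta)$. Since $T$ is not uniruled,
\begin{equation}
\label{equation:cubic}
\deg_yq(\theta)\geqslant3\quad\text{for general }\theta\in V.
\end{equation}
In particular $3n\leqslant2n+4$, that is, $n\leqslant4$.

\begin{lemma}
\label{lemma:isotropic}
The conic has a coordinate $z$ over $\KK$ such that $V\cap\KK\partial_z$ has dimension at least $2$ over $\CC$, and at least $5$ if $n\geqslant1$.
\end{lemma}

\begin{proof}
Fix a basis of $\mathfrak g$ over $\KK$. After a translation of $t$ and $y$, the coefficients of $q$ and the three coordinates of every element of $V$ are regular at the origin. Let $I$ be the ideal of the local ring generated by the monomials of weight greater than $n+2$ if $n\geqslant1$, and let $I=(t,y)^4$ if $n=0$. Its colength is at most $10$. So the elements of $V$ with all three coordinates in $I$ form a subspace $V'$ of dimension at least $35-30=5$.

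By \eqref{equation:q}, $q(V')\subset I^2\cap\Lambda_2$. This intersection is $0$ for $n\geqslant1$ and $\CC t^4y^4$ for $n=0$. Hence $q$ vanishes on $V'$ in the first case, and on a two-dimensional subspace of $V'$ in the second. The $\KK$-span of such a subspace is totally isotropic in $\mathfrak g$, so it is a line. A generator of this line has a double zero, which is a $\KK$-point of the conic. Take $z$ with its pole at that point.
\end{proof}

\begin{proposition}
\label{proposition:normal-form}
For a suitable coordinate $z$ we have $V\subset V_n$. A general element of $V$ involves the monomial $z^2$, and for $n=4$ it also involves $y^3$.
\end{proposition}

\begin{proof}
Take $z$ from Lemma~\ref{lemma:isotropic} and write the elements of $V$ as $az^2+bz+c$ with $a,b,c\in\KK$. Consider three complex subspaces of $\KK$:
\[
\mathcal A:=\{a\mid az^2+bz+c\in V\},\qquad\mathcal B:=\{b\mid bz+c\in V\},\qquad\mathcal C:=\{c\mid c\in V\}.
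\]
Their dimensions add up to $\dim V$. We have $\mathcal A\ne0$, for otherwise all elements of $V$ would vanish at $z=\infty$. If $b\in\mathcal B$, then $b^2\in\Lambda_2$, so $\mathcal B\subset\Lambda_1$. Hence
\begin{equation}
\label{equation:25}
\dim\mathcal A+\dim\mathcal C\geqslant25.
\end{equation}
For $\theta=az^2+bz+c\in V$ and $c'\in\mathcal C$ we have $q(\theta+c')-q(\theta)=-4ac'$. Thus $\mathcal A\cdot\mathcal C\subset\Lambda_2$.

Replacing $z$ by $\varphi z$ with $\varphi\in\KK^*$ divides $\mathcal A$ by $\varphi$ and multiplies $\mathcal C$ by $\varphi$. So we may assume that $\mathcal A$ consists of polynomials without a common factor. Then $\mathcal C$ consists of polynomials too.

We claim that $\mathcal A=\CC$. If not, both $\mathcal A$ and $\mathcal C$ contain non-constant polynomials.

Let $n=0$, and let $\alpha_1,\alpha_2$ be the largest degrees in $t$ and $y$ occurring in $\mathcal A$. Then $(\alpha_1,\alpha_2)\ne(0,0),(4,4)$ and
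\[
\dim\mathcal A+\dim\mathcal C\leqslant(\alpha_1+1)(\alpha_2+1)+(5-\alpha_1)(5-\alpha_2)=18+2(\alpha_1-2)(\alpha_2-2).
\]
This is at most $22$, contrary to \eqref{equation:25}.

Let $n\geqslant1$, and let $\alpha$ be the largest weight occurring in $\mathcal A$. Then $1\leqslant\alpha\leqslant2n+3$ and
\[
\dim\mathcal A\leqslant r(\alpha),\qquad\dim\mathcal C\leqslant r(2n+4-\alpha),
\]
where $r(k)$ is the number of monomials in $t,y$ of weight at most $k$. The function $r$ is convex. For $n=1,2,3$ the sum $r(1)+r(2n+3)$ equals $3+21$, $2+20$, $2+22$, and for $n=4$ we have $r(2)+r(10)=3+21$. So \eqref{equation:25} leaves only $n=4$ and $\alpha\in\{1,11\}$. As $\dim\mathcal C\geqslant5$, we get $\alpha=1$ and $\mathcal A=\langle1,t\rangle$. For general $\theta\in V$, the coefficient $a$ then vanishes on a general line $t=t_0$, which is not a pole of $b$ or $c$. On this line $q(\theta)=b(t_0,y)^2$ is a square in $\CC(y)$. But it is a cubic in $y$, because by \eqref{equation:cubic} the coefficient of $y^3$ in $q(\theta)$ is a non-zero constant. This contradiction proves the claim.

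Choose $\theta_0\in V$ with $a=1$, and translate $z$ so that $\theta_0=z^2+c_0$. Then $c_0=-q(\theta_0)/4\in\Lambda_2$. For $\theta=bz+c\in V$ we know that $b\in\Lambda_1$, and $q(\theta_0+\theta)=b^2-4c_0-4c$ shows that $c\in\Lambda_2$. Hence $V\subset V_n$. The last assertion follows from $\mathcal A\neq0$ and \eqref{equation:cubic}.
\end{proof}

\section{End of the proof of Theorem~\ref{theorem:main}: linear projections}
\label{section:end}

We keep the assumption $X\not\simeq\PP^3$. By Proposition~\ref{proposition:normal-form}, $V$ is a subspace of $V_n$ of codimension at most $4$. The following lemma is a variant of the lemmas on projections in \cite[Section 3]{Kar15}.

\begin{lemma}
\label{lemma:centre}
Let $P$ be a normal projective Gorenstein threefold, birational to $X$, such that $V\subsetneq H^0(P,-K_P)$. Then one of the following holds:
\begin{itemize}
\item[(a)] the base locus of $V$ on $P$ contains a singular point of $P$;
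\item[(b)] this base locus contains a curve;
\item[(c)] all members of $V$ are singular at some smooth point of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
A section of $-K_P$ which is not in $V$ has a pole along a prime divisor $E\subset X$. By \eqref{equation:order}, $a(E,P)>0$, and $v_E(\dv_P\theta)\geqslant a(E,P)$ for all $\theta\in V$. So the centre of $E$ on $P$ lies in the base locus. If neither (a) nor (b) holds, the centre is a smooth point $p$. For any local coordinates $u_1,u_2,u_3$ at $p$ we have $a(E,P)+1\geqslant\sum v_E(u_i)$, whence $a(E,P)>v_E(u_1)$. Therefore no member of $V$ is smooth at $p$.
\end{proof}

\begin{proposition}
\label{proposition:list}
Up to an automorphism of $P_n$, the space $V$ is one of
\[
V_0,\ V_1,\ V_2,\ V_3,\ V_4,\quad V_1(-2o),\quad V_3(-p),\quad V_4(-2o),\quad V_{70},\quad V'_{64},
\]
where $p$ lies on the singular line of $P_3$.
\end{proposition}

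\begin{proof}
Let $V\ne V_n$. Then $n\in\{1,3,4\}$ by dimension, and Lemma~\ref{lemma:centre} applies to $P_n$. The vertex is not a base point, since $z^2$ occurs in $V$. Alternative (c) imposes four conditions, so it forces $n\in\{1,4\}$ and $V=V_n(-2o)$. Assume from now on that (c) does not hold on $P_n$.

\smallskip
\emph{Case $n=1$.} The vertex is the only singular point, so there is a base curve avoiding it. This curve projects onto a curve in $\PP^2$, which imposes at least $7$ conditions on plane sextics. This is impossible.

\smallskip
\emph{Case $n=3$.} The codimension is $1$, which excludes (b). So $V=V_3(-p)$ with $p$ on the singular line.

\smallskip
\emph{Case $n=4$.} We use the notation of Example~\ref{example:70}. A general $\theta\in V$ involves both $z^2$ and $y^3$. So it vanishes at a single point of $\ell$, and $yz\ne0$ there.

There are no base curves. Indeed, a curve on which $t$ is not constant imposes at least $13$ conditions on $V_4$. Any other base curve lies in the surface $x_1=0$, after a linear change of $x_0,x_1$. The restriction of $\theta$ to this surface is a Weierstrass polynomial in $y,z$, hence irreducible. So the restrictions of all elements of $V$ would be proportional to it. Since $V_4$ restricts to a space of dimension $7$, this would impose $6$ conditions.

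Thus (a) holds, and we may assume that $V\subset V_{70}$. If $V\ne V_{70}$, apply Lemma~\ref{lemma:centre} to $W_{70}$. A general member of $V$ cuts out a smooth conic on $Q$. So it is smooth along $Q$ and avoids the singular locus of $W_{70}$. This excludes (a) and (c) on $W_{70}$. Hence there is a base curve. It lies in $Q$, so it is this conic. Therefore
\[
V\subset\langle z^2+y^3+2yz\,f(x_0,x_1)\rangle\oplus U
\]
for some quadratic form $f$, and equality holds by dimension. The automorphism $z\mapsto z-yf$ carries this space to $V'_{64}$.
\end{proof}

By Lemma~\ref{lemma:recognition} and Examples~\ref{example:Vn}--\ref{example:70}, the Fano threefolds of degree greater than $64$ are $P_1$, $P_4$, $X_{70}$ and $X_{66}$. This proves Theorems~\ref{theorem:72} and~\ref{theorem:66-70}. Those of degree $64$ are
\begin{equation}
\label{equation:six}
\PP^3,\quad\text{the cone over }\FF_1,\quad P_0,\quad P_2=\PP(4,2,1,1),\quad X_{64},\quad X'_{64}.
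\end{equation}
The same examples show that all eight cases occur and give the two stated coincidences. Two assertions remain.

\begin{lemma}
\label{lemma:non-cDV}
Every Fano threefold $X\not\simeq\PP^3$ of degree at least $64$ has a point which is not $\mathrm{cDV}$.
\end{lemma}

\begin{proof}
Let $E$ be the divisor $z=\infty$. In the coordinate $w=1/z$, an element of $V\subset V_n$ reads $-(a+bw+cw^2)\,\partial_t\wedge\partial_y\wedge\partial_w$ with $a\in\CC$. A general element has order $0$ along $E$. As $|-K_X|$ is free, \eqref{equation:order} gives $a(E,X)=0$. The elements with $a=0$ form a hyperplane in $V$ and vanish on the centre of $E$. So this centre is a point; for $X=P_n$ it is the vertex. A $\mathrm{cDV}$ point is never the centre of a crepant divisor \cite[Theorem 5.34]{KM}.
\end{proof}

\begin{lemma}
\label{lemma:distinct}
The threefolds \eqref{equation:six} are pairwise non-isomorphic, and neither $\PP^3$ nor $\PP(4,2,1,1)$ is a birational projection of $X_{70}$ from a plane. In particular, $\PP(4,2,1,1)$ belongs to none of the cases $(1)$--$(7)$.
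\end{lemma}

\begin{proof}
Consider the largest multiplicity of an anticanonical divisor at a general point $(t_0,y_0,z_0)$. For the threefolds \eqref{equation:six} it equals
\[
4,\quad6,\quad8,\quad8,\quad10,\quad12.
\]
Indeed, the last five numbers are the largest ordinary degrees of polynomials in $V_1(-2o)$, $V_0$, $V_2$, $V_3(-p)$ and $V'_{64}$. They are attained by $(y_0t-t_0y)^6$, by $(t-t_0)^4(y-y_0)^4$, and by powers of $t-t_0$. Furthermore, $P_0$ has one singular point, while $P_2$ is singular along a curve. This proves the first assertion.

A birational projection of $X_{70}$ from a plane spans $\PP^{34}$ and has degree at most $70$. If it were isomorphic to $\PP^3$ or $\PP(4,2,1,1)$, these two conditions would force its hyperplane class to be anticanonical. But every subspace of codimension $3$ in $V_{70}$ meets $(t-t_0)^9\langle1,t,t^2,t^3\rangle$ non-trivially. So there would be an anticanonical divisor of multiplicity at least $9$ at a general point, a contradiction.
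\end{proof}

This completes the proof of Theorem~\ref{theorem:main}.

\begin{thebibliography}{99}

\bibitem{ADL}
K. Ascher, K. DeVleming, Y. Liu, \emph{K-stability and birational models of moduli of quartic K3 surfaces}, Invent. Math. \textbf{232} (2023), 471--552.

\bibitem{BCHM}
C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{BJ}
H. Blum, M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem{BKR}
G. Brown, A. Kasprzyk, M. Reid, \emph{Kawamata boundedness for Fano threefolds and the Graded Ring Database}, arXiv:2201.07178.

\bibitem{HP}
A. H\"oring, T. Peternell, \emph{Klt degenerations of projective spaces}, arXiv:2403.05250.

\bibitem{JR}
P. Jahnke, I. Radloff, \emph{Gorenstein Fano threefolds with base points in the anticanonical system}, Compos. Math. \textbf{142} (2006), 422--432.

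\bibitem{Jiang}
C. Jiang, \emph{Boundedness of anti-canonical volumes of singular log Fano threefolds}, Comm. Anal. Geom. \textbf{29} (2021), 1571--1596.

\bibitem{JZZ}
C. Jiang, T. Zhang, Y. Zou, \emph{A canonical Fano threefold has degree $\leq72$}, arXiv:2510.06856.

\bibitem{JLR}
E. Jovinelly, B. Lehmann, E. Riedl, \emph{Free curves and fundamental groups}, arXiv:2510.27031.

\bibitem{Kar09}
I. Karzhemanov, \emph{On Fano threefolds with canonical Gorenstein singularities}, Sb. Math. \textbf{200} (2009), 1215--1246.

\bibitem{Kar15}
I. Karzhemanov, \emph{Fano threefolds with canonical Gorenstein singularities and big degree}, Math. Ann. \textbf{362} (2015), 1107--1142; cited according to arXiv:0908.1671.

\bibitem{FA}
J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem{Kollar}
J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, Berlin, 1996.

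\bibitem{KM}
J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{LZ}
Y. Liu, Z. Zhuang, \emph{Characterization of projective spaces by Seshadri constants}, Math. Z. \textbf{289} (2018), 25--38.

\bibitem{Nadel}
A. Nadel, \emph{The boundedness of degree of Fano varieties with Picard number one}, J. Amer. Math. Soc. \textbf{4} (1991), 681--692.

\bibitem{Prokhorov}
Yu. Prokhorov, \emph{On the degree of Fano threefolds with canonical Gorenstein singularities}, Sb. Math. \textbf{196} (2005), 77--114.

\bibitem{RTZ}
Y. Rubinstein, G. Tian, K. Zhang, \emph{Basis divisors and balanced metrics}, J. Reine Angew. Math. \textbf{778} (2021), 171--218.

\bibitem{Zhang}
Q. Zhang, \emph{Rational connectedness of log $\QQ$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
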